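# Betti numbers of moduli spaces of quaternionic Higgs bundles

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the Betti numbers of the moduli spaces of parabolic Higgs bundles for the three families of classical groups over the quaternions, $\mathrm{GL}_n(\mathbb H)$, $\mathrm{Sp}(n_1,n_2)$ and $\mathrm{SO}^*(2n)$. The rank and the genus are arbitrary, there is at least one puncture, and the weights are generic.

For $\mathrm{GL}_n(\mathbb H)$ we obtain a closed formula. It involves the Macdonald polynomial series of Hausel, Letellier and Rodriguez-Villegas at a new specialization. For the other two families we obtain a finite recursion from the wall-crossing of Bradlow–Higgs triples fixed by the $\mathbb C^*$-action.

**Keywords:** Higgs bundles, real forms, character varieties, Macdonald polynomials, Bradlow–Higgs triples, wall-crossing.

# Introduction

## Description of the project

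Hitchin [Hi] proposed to use Higgs bundles to study the topology of the spaces of representations of a surface group in a real reductive group $G$. For $G=\mathrm{GL}_n(\mathbb C)$ the Betti numbers of the smooth moduli spaces are known in all ranks, by Schiffmann [Sc] and Mellit [Me]. For $\mathrm U(n_1,n_2)$ there are the computations of Gothen [Go] and Logares [Lo] in rank three, the algorithms for holomorphic chains of García-Prada–Heinloth [GH] and Do [Do], and the point counts of Mozgovoy–Schiffmann [MS]. For the quaternionic groups there are connectedness theorems [GO1, GO2, BGG]. To our knowledge, the Betti numbers were not known in general rank for any of the three families.

Our starting point is Grandi's thesis [Gr] on Bradlow–Higgs triples, that is, Higgs bundles with a section. A Higgs bundle for a quaternionic group is a symplectic bundle with a self-adjoint Higgs field, and such objects are tied to triples in two ways.

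First, over a smooth spectral curve $\Sigma$ the Hitchin fibre for $\mathrm{GL}_n(\mathbb H)$ consists of rank two bundles with fixed determinant [HS]. Over $\mathbb F_q$ these are counted by $\zeta_\Sigma(q^{-2})$, and $\zeta_\Sigma$ is the generating series of triples with spectral curve $\Sigma$. This suggests the specialization in our first theorem.

Second, every section of a quaternionic Higgs bundle generates an isotropic subobject, which makes a wall-crossing argument possible. Grandi points out in [Gr, Chapter 6] that the wall-crossing of triples is obstructed by nonzero $\mathrm{Ext}^2$ groups. We will see that these groups vanish for triples which are fixed by $\mathbb C^*$ and have their section in the first graded piece. Such triples are all that we need.

## Content of the paper and main results

Let $C$ be a smooth projective curve of genus $g$ and $D$ a set of $k\ge1$ points, with $\kappa=2g-2+k>0$. For each $p\in D$ fix weights
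$$\tfrac12>\alpha_{p,1}>\dots>\alpha_{p,n}>0 .$$
A *block of size $r$* is a subset $S\subset D\times\{1,\dots,n\}$ with exactly $r$ elements over each point of $D$. For $\epsilon\in\{\pm1\}^S$ put $\epsilon\cdot\alpha=\sum_S\epsilon_{p,b}\alpha_{p,b}$ and $|\epsilon|=\sum_S\epsilon_{p,b}$. We assume that $\alpha$ is *generic*: $\epsilon\cdot\alpha\notin\mathbb Z$ for all nonempty blocks and all signs.

Let $\mathcal N(G)$ be the moduli space of semistable strongly parabolic $G$-Higgs bundles with weights $\pm\alpha_{p,b}$. By [BGM, Section 7] it corresponds to the $G$-character variety of $C\setminus D$ with elliptic monodromies having eigenvalues $e^{\pm2\pi i\alpha_{p,b}}$. We work with Higgs bundles throughout, and write $P(X,t)=\sum_i\dim H^i(X,\mathbb Q)\,t^i$.

Chapter 1 contains the known results that we use. In chapter 2 we define the moduli spaces and prove that their cohomology is pure.

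In chapter 3 we treat $\mathrm{GL}_n(\mathbb H)$. Let $\tilde H_\lambda[X;q_1,q_2]$ be the modified Macdonald polynomial, and let $F_\lambda(q_1,q_2)$ be its coefficient of $x_1\cdots x_{|\lambda|}$. Write $a$ and $l$ for the arm and the leg of a box $s$. Following [HLR], define $\Omega_m$ and $R_r$ by
$$\Omega_m(z,w)=\sum_{|\lambda|=m}F_\lambda(z^2,w^2)^k\prod_{s\in\lambda}\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})},$$
$$\sum_{r\ge1}R_r(z,w)\frac{T^r}{(r!)^k}=(z^2-1)(1-w^2)\,\log\sum_{m\ge0}\Omega_m(z,w)\frac{T^m}{(m!)^k}.$$
For a block $S$ of size $r\geq1$ put
$$U_S(t)=\frac{t^{2-kr}R_r(-1,t^{-1})}{(1-t^2)(1-t^4)}\sum_{\epsilon\in\{\pm1\}^S}t^{|\epsilon|-4\lfloor\epsilon\cdot\alpha\rfloor}.$$

**Theorem A.** *We have*
$$P\big(\mathcal N(\mathrm{GL}_n(\mathbb H)),t\big)=t^{2\kappa n^2}\sum_{\mathcal S}(-1)^{\#\mathcal S}\,(1+t^{-2})^{km}\,\Omega_m(-t,t^{-2})\prod_{S\in\mathcal S}U_S(t).$$
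*Here $\mathcal S$ runs over the sets, possibly empty, of pairwise disjoint nonempty blocks, and $m$ is $n$ minus the sum of their sizes.*

The space in this theorem can be singular, and the formula gives its ordinary Betti numbers.

In chapter 4 we treat the other two families.

**Theorem B.** *Let $G=\mathrm{Sp}(n_1,n_2)$ with $n_1+n_2=n$, or let $G=\mathrm{SO}^*(2n)$, with any Toledo invariant. Then $P(\mathcal N(G),t)$ is given by formula (4.3), whose terms are computed by the finite recursions (4.1) and (4.2). The only inputs are the Riemann–Roch formula and the Betti numbers of the symmetric powers of $C$.*

Chapter 5 contains examples and describes the limits of the method.

# 1. General facts and background results

The ground field is $\mathbb C$ or a finite field of odd characteristic. The points of $D$ are rational.

## 1.1 Parabolic Higgs bundles

Unless we say otherwise, parabolic bundles have complete flags and weights in $(-\frac12,\frac12)$. The symbols $\deg$ and $\mu$ denote the parabolic degree and slope. A map is *parabolic* if it does not lower weights, and *strongly parabolic* if it raises them strictly. We write $\mathcal Hom(A,B)$ for the sheaf of parabolic maps. The Serre dual of $\mathcal Hom(A,B)\otimes K(D)$ is the sheaf of strongly parabolic maps $B\to A$.

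A Higgs field on $E$ is a section of $\mathcal End(E)\otimes K(D)$. We do *not* assume that it is strongly parabolic.

We use the following standard facts [Yo]. Semistable Higgs bundles of a fixed slope form an abelian category. For rational weights their stack is a GIT quotient stack, and the Hitchin map on its moduli space is proper. Parabolic bundles with rational weights are vector bundles on a root stack of $C$, and exactness is understood there.

## 1.2 Purity and point counts

**Lemma 1.1.** *Let $X$ be a variety with a $\mathbb G_m$-action, and let $h$ be a proper equivariant map from $X$ to a vector space with positive weights. Then $H^*(X)\cong H^*(Y)$ for every closed invariant subvariety $Y\supset h^{-1}(0)$. If $X$ is the coarse space of a smooth Deligne–Mumford stack, this cohomology is pure.*

*Proof.* The cohomology of the equivariant complex $Rh_*\mathbb Q$ is its stalk at the origin. So both groups equal $H^*(h^{-1}(0))$, and $H^i$ has weights at most $i$. Smoothness gives weights at least $i$. ∎

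For a stack over $\mathbb F_q$, let $|\mathfrak X|=\sum1/\#\mathrm{Aut}$ be its mass. We regard a count as a sequence indexed by the extensions $\mathbb F_{q^\nu}$. Consider the sequences $\sum c_\beta\beta^\nu$, where the $\beta$ are Weil numbers of integral weight. The coefficients $c_\beta$ are determined by the sequence. Sending a Weil number of weight $i$ to $(-t)^{-i}$ therefore defines a ring homomorphism $\Phi$ to $\mathbb Q(t)$. It extends to the localization at all $q^j-1$, and
$$\Phi(q)=t^{-2},\qquad \Phi\big(\zeta_C(T)\big)=\frac{(1+T/t)^{2g}}{(1-T)(1-T/t^2)},\qquad\text{where }\ \zeta_C(T)=\sum_e|S^eC|\,T^e .$$
Let $\mathfrak X$ be a smooth separated equidimensional complex Deligne–Mumford stack of finite type with pure cohomology. Spread it out and reduce at a sufficiently general closed point. The trace formula and Poincaré duality give
$$\Phi(|\mathfrak X|)=t^{-2\dim\mathfrak X}P(\mathfrak X,t).\tag{1.1}$$

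## 1.3 Macdonald polynomials and Mellit's theorem

We use plethystic notation, in which $q$ is treated as a variable before it is evaluated. Let $V_\lambda$ be the span of the Schur functions $s_{\nu'}$ with $\nu\le\lambda$ in the dominance order. The following facts are recalled in [Me, Section 2].

**(M1)** $\tilde H_\lambda[(1-q_2)X;q_1,q_2]\in V_\lambda$, and $\tilde H_\lambda[1;q_1,q_2]=1$.

**(M2)** $\displaystyle\sum_\lambda\frac{\tilde H_\lambda[X]\,\tilde H_\lambda[Y]}{\prod_s(q_1^{a+1}-q_2^{l})(q_1^{a}-q_2^{l+1})}=\mathrm{Exp}\Big[\frac{XY}{(q_1-1)(1-q_2)}\Big].$

**(M3)** Take a nilpotent operator over $\mathbb F_q$ with Jordan blocks of sizes $\nu_1,\nu_2,\dots$. The sum of $\prod_i x_i^{\dim L_i/L_{i-1}}$ over its invariant partial flags $L_\bullet$ is $\tilde H_\nu[X;0,q]$.

**Theorem 1.2** (Mellit [Me], with [Si]). *Consider stable strongly parabolic Higgs bundles of rank $r$, with complete flags and fixed degree. Suppose that no choice of a smaller positive rank, of subsets of the weights and of an integer degree gives the same slope. Then the Poincaré polynomial of their moduli space is $t^{\kappa r^2-kr+2}R_r(-1,t^{-1})$.*

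# 2. Quaternionic Higgs bundles

## 2.1 Definitions and basic results

**Definition 2.1.** A *quaternionic Higgs bundle* is a triple $(W,\omega,\phi)$. Here $(W,\omega)$ is a symplectic bundle of rank $2n$ with a self-dual complete flag of weights $\pm\alpha_{p,b}$ at each $p\in D$, and $\phi$ is a Higgs field with $\omega(\phi\,\cdot,\cdot)=\omega(\cdot,\phi\,\cdot)$. It is *semistable* if every invariant isotropic subbundle has degree $\le0$.

The Harder–Narasimhan filtration of $(W,\phi)$ is self-dual, so semistability is equivalent to that of the underlying Higgs bundle. Let $\mathfrak H_n$ be the stack of all quaternionic Higgs bundles and $\mathfrak N^+$ its semistable locus. The coarse space of the strongly parabolic part of $\mathfrak N^+$ is $\mathcal N(\mathrm{GL}_n(\mathbb H))$.

**Definition 2.2.** A Higgs bundle for $\mathrm{Sp}(n_1,n_2)$, respectively $\mathrm{SO}^*(2n)$, is a quaternionic Higgs bundle with a parabolic involution $\iota$ such that $\iota\phi=-\phi\iota$ and $\iota^*\omega=\omega$, respectively $\iota^*\omega=-\omega$. We fix the ranks, degrees and weights of the eigenbundles of $\iota$. In the first case the ranks are $2n_1$ and $2n_2$. The semistable objects form a stack $\mathfrak N(G)$, with coarse space $\mathcal N(G)$.

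In these two cases $\phi$ is automatically strongly parabolic, since it anticommutes with $\iota$ on each graded line of the flags.

An isotropic subbundle of $W$ cannot carry two opposite weights at the same point. So it has a *type* $(S,\epsilon,d)$: its weights are the $\epsilon_{p,b}\alpha_{p,b}$ for $(p,b)$ in a block $S$, and its degree is $d+\epsilon\cdot\alpha$ with $d\in\mathbb Z$. Genericity says:

**(G1)** No nonzero type has degree $0$.

Semistability and the formula in Theorem A are unchanged by a small perturbation of $\alpha$. We may therefore assume that $\alpha$ is rational and satisfies:

**(G2)** Two nonzero types with disjoint blocks have different slopes.

## 2.2 Deformation theory

Let $\mathfrak h$ and $\mathfrak m$ be the skew-adjoint and self-adjoint parts of $\mathcal End(W)$. With differentials given by the Higgs fields, put
$$\mathcal C(A,B)=[\mathcal Hom(A,B)\to\mathcal Hom(A,B)\otimes K(D)],\qquad\mathcal C=[\mathfrak h\to\mathfrak m\otimes K(D)].$$
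Then $\mathcal C$ is the deformation complex of $(W,\omega,\phi)$, and it is a direct summand of $\mathcal C(W,W)$. We write $\mathbf H^i$ for hypercohomology.

**Lemma 2.3.** *If $A$ and $B$ are semistable and $\mu(B)\ge\mu(A)$, then $\mathbf H^2\mathcal C(A,B)=0$.*

*Proof.* The dual space consists of the strongly parabolic Higgs morphisms $B\to A$. Suppose that one is nonzero. Let $I$ be its coimage and $I'$ the saturation of its image. The map $I\to I'$ is generically bijective and is not a parabolic isomorphism. Hence $\mu(B)\le\mu(I)<\mu(I')\le\mu(A)$, a contradiction. ∎

**Lemma 2.4.** *Let $A=\bigoplus A^i$ be a direct sum of Higgs bundles over $\mathbb F_q$, possibly with a quaternionic structure pairing $A^i$ with $A^{-i}$. Let $\mathcal C^+$ be the part of its deformation complex which raises $i$. Suppose that $\mathbf H^2\mathcal C^+=0$. Then the objects with a decreasing filtration (self-dual in the quaternionic case) and an identification of the associated graded with $A$ have mass $q^{-\chi(\mathcal C^+)}$.*

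*Proof.* The filtration splits Zariski locally, compatibly with the form and the flags. So an object is described by a unipotent Čech cocycle and by local Higgs fields with prescribed diagonal part. Construct these data one filtration degree at a time. If $\mathcal C'$ is the summand of $\mathcal C^+$ of the given degree, the obstruction lies in $\mathbf H^2\mathcal C'=0$. The choices form a torsor under $\mathbf H^1\mathcal C'$, and the new automorphisms form $\mathbf H^0\mathcal C'$. Each step thus contributes $q^{-\chi(\mathcal C')}$. ∎

Euler characteristics can be computed as if all bundles were sums of parabolic line bundles. If $W=\bigoplus(L\oplus L^*)$, then $\mathfrak h$ has the same summands as $\mathfrak m$, together with the sheaves $L^2=\mathcal Hom(L^*,L)$ and $L^{-2}=\mathcal Hom(L,L^*)$. For $L$ of type $(S,\epsilon,d)$, Riemann–Roch gives
$$\chi(L^{\pm2})=\pm\big(2d+\tfrac12|\epsilon|\big)-\tfrac12\kappa.\tag{2.1}$$

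**Proposition 2.5.** *The complex stacks $\mathfrak N^+$ and $\mathfrak N(G)$ are smooth and Deligne–Mumford. If $\mathfrak N^+$ is nonempty, it has pure dimension $2\kappa n^2$.*

*Proof.* Lemma 2.3 gives $\mathbf H^2\mathcal C=0$. Suppose that $0\ne\xi\in\mathbf H^0\mathcal C$. If $\xi$ has a nonzero eigenvalue, the generalized eigenspace is an isotropic summand of degree $0$. Otherwise the last nonzero power of $\xi$ has isotropic image, again of degree $0$. Both cases contradict (G1). So $\mathbf H^0\mathcal C=0$. By (2.1),
$$-\chi(\mathcal C)=\kappa\,n(2n-1)+\kappa n=2\kappa n^2 .$$
The deformation complex for $\mathfrak N(G)$ is the direct summand $\mathcal C^\iota$ formed by the $\iota$-even part of $\mathfrak h$ and the $\iota$-odd part of $\mathfrak m$. ∎

## 2.3 Properness of the Hitchin map

**Proposition 2.6.** *The stacks $\mathfrak N^+$ and $\mathfrak N(G)$ are separated, with quasi-projective coarse spaces and proper Hitchin maps.*

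*Proof.* Forgetting $\omega$ is an affine morphism to the stack of semistable Higgs bundles. So $\mathfrak N^+$ is a GIT quotient stack with finite stabilizers. It is therefore separated, with quasi-projective coarse space.

We check the valuative criterion. Take an object over $\mathbb C((\pi))$ whose characteristic polynomial is defined over $\mathbb C[[\pi]]$. After a finite extension, the underlying Higgs bundle has a model $\mathcal W$ with semistable special fibre. Through $\omega$, the dual $\mathcal W^\vee$ is another such model. After scaling we may assume that $\mathcal W\subset\mathcal W^\vee$.

For large $N$, the quotient $Q=\mathcal W^\vee/\mathcal W$ is the cokernel of $\mathcal W/\pi^N\to\mathcal W^\vee/\pi^N$. Hence $Q$ lies in the abelian category of semistable Higgs bundles of degree $0$ on $C$. After replacing $\pi$ by a square root, all Jordan blocks of $\pi$ on $Q$ have even size. Then
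$$Q'=\sum_i(\operatorname{im}\pi^i\cap\ker\pi^i)$$
is a $\pi$-invariant subobject of half the rank. It is isotropic for the perfect pairing that $\omega$ induces on $Q$. Its preimage $\mathcal W'\subset\mathcal W^\vee$ is therefore a self-dual model. The exact sequence
$$0\to\ker(\pi|_{Q'})\to\mathcal W/\pi\to\mathcal W'/\pi\to Q'/\pi\to0$$
shows that its special fibre is semistable.

Finally, $\mathfrak N(G)$ is closed in the stack of isomorphisms $(W,\pm\omega,\phi)\cong(W,\omega,-\phi)$. That stack is finite over $\mathfrak N^+$, because $\mathfrak N^+$ is separated and Deligne–Mumford. ∎

**Corollary 2.7.** *The cohomology of $\mathfrak N^+$ and of $\mathfrak N(G)$ is pure, and $H^*(\mathfrak N^+)=H^*(\mathcal N(\mathrm{GL}_n(\mathbb H)))$.*

*Proof.* A nilpotent Higgs field is strongly parabolic, since the flags are complete. Apply Lemma 1.1. ∎

The same argument applies to the stack $\mathfrak M_{S,\epsilon,d}$ of semistable Higgs bundles of type $(S,\epsilon,d)$ and rank $r$. By (G2) and Lemma 2.3 it is a $\mathbb G_m$-gerbe over a smooth variety of dimension $\kappa r^2+1$. Lemma 1.1 and Theorem 1.2 give
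$$\Phi(|\mathfrak M_{S,\epsilon,d}|)=\frac{t^{2-kr-\kappa r^2}R_r(-1,t^{-1})}{1-t^2}.\tag{2.2}$$

# 3. Point counts and Macdonald polynomials

We follow Mozgovoy–Schiffmann [MS] in replacing Higgs fields by nilpotent endomorphisms. We follow Mellit [Me] in recognizing Macdonald polynomials from their triangularity and a count on $\mathbb P^1$. The passage from $q$ to $q^2$ for the pair $(\mathrm{GL}_{2n},\mathrm{Sp}_{2n})$ goes back to [BKS]. In contrast with the linear case, all the sums below converge without truncation.

## 3.1 Nilpotent self-adjoint operators

Let $\theta$ be a nilpotent self-adjoint operator on a symplectic space over a field $F$ of odd characteristic. Then $\omega(\theta^iv,\theta^jv)=0$ for all $v,i,j$. If $\theta^m=0\ne\theta^{m-1}$, choose $v,v'$ with $\omega(\theta^{m-1}v,v')=1$. They generate an orthogonal summand $(F[y]/y^m)^2$. After multiplying $v'$ by a unit, $\omega$ is given on this summand by the coefficient of $y^{m-1}$ in the determinant. So $\theta$ is classified up to symplectic conjugacy over $F$ by the partition $\lambda$ of $n$ formed by the integers $m$. We call $\lambda$ the *shape* of $\theta$.

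The centralizer algebra of $\theta$ has semisimple quotient $\prod_i\mathrm{Mat}_{2m_i}$, with symplectic involutions, where $m_i$ is the multiplicity of the part $i$. Hence the stabilizer $G_\lambda\subset\mathrm{Sp}_{2n}$ is the semidirect product of $\prod_i\mathrm{Sp}_{2m_i}$ and a split unipotent group. Counting skew-adjoint elements summand by summand gives
$$\dim G_\lambda=3\sum_i\lambda_i+4\sum_{i<j}\lambda_j=\sum_{s\in\lambda}(4l+3).$$

**Definition 3.1.** For $F=\mathbb F_q$, let $\mathsf S_\theta[X]$ be the sum of $\prod_i x_i^{\dim L_i/L_{i-1}}$ over all invariant flags $0=L_0\subset L_1\subset\cdots$ whose union is Lagrangian.

**Lemma 3.2.** *If $\theta$ has shape $\lambda$, then $\mathsf S_\theta$ is symmetric and $\mathsf S_\theta[(1-q)X]\in V_\lambda$.*

*Proof.* By (M3), $\mathsf S_\theta=\sum_L\tilde H_{\nu(L)}[X;0,q]$. Here $L$ runs over the invariant Lagrangians, and $\nu(L)$ is the Jordan type of $\theta|_L$. The operator $\theta$ degenerates to the sum of $\theta|_L$ and its dual, so $\nu(L)\le\lambda$. Now use (M1). ∎

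## 3.2 Bundles with a nilpotent endomorphism

For a curve $C$ over $\mathbb F_q$ and a finite set $D$ of rational points, put
$$A_\lambda(C,D)=\sum_{(W,\theta)}\frac1{\#\mathrm{Aut}(W,\theta)}\prod_{p\in D}\mathsf S_{\theta(p)}[X_p].$$
The sum is over symplectic bundles $W$, without flags, and nilpotent self-adjoint endomorphisms $\theta$ of generic shape $\lambda$. For the moment the coefficients lie in $[0,\infty]$.

**Proposition 3.3.** *We have*
$$\sum_\lambda A_\lambda(\mathbb P^1,\{0\})=\mathrm{Exp}\Big[\frac{X}{(q-1)^2}\Big],\qquad\sum_\lambda A_\lambda(\mathbb P^1,\{0,\infty\})=\mathrm{Exp}\Big[\frac{(q+1)XY}{(q-1)^2}\Big].$$

*Proof.* We are counting symplectic bundles with partial flags as in Definition 3.1, together with a nilpotent self-adjoint endomorphism preserving them. Give $L_i/L_{i-1}$ the label $i$ and its dual the label $-i$.

By the Birkhoff decomposition, such a flagged bundle is a hyperbolic sum $\bigoplus_L(L\oplus L^*)^{m_L}$. The multiplicities are unique by Krull–Schmidt. Here $L$ runs over the line bundles $\mathcal O(d)$ with a positive label $i$ at $0$ and, in the second case, a label $\pm j$ at $\infty$.

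The algebra of endomorphisms preserving the flags has semisimple quotient $\prod_L\mathrm{Mat}_{m_L}\times\mathrm{Mat}_{m_L}$, and the involution exchanges the paired factors. Let $J^+$ and $J^-$ be the self-adjoint and skew-adjoint parts of the radical. There are $q^{m^2-m}$ nilpotent $m\times m$ matrices. So the number of endomorphisms to be counted is $\#J^+\prod q^{m_L^2-m_L}$, and the number of automorphisms is $\#J^-\prod\#\mathrm{GL}_{m_L}(\mathbb F_q)$. Moreover
$$\dim J^--\dim J^+=\sum_Lm_L\,h(L),\qquad h(L)=h^0(L^2)+h^0(L^{-2}).$$
Euler's identity
$$\sum_m\frac{q^{m^2-m}}{\#\mathrm{GL}_m(\mathbb F_q)}\,x^m=\mathrm{Exp}\Big[\frac x{q-1}\Big]$$
shows that the total is $\prod_L\mathrm{Exp}[q^{-h(L)}x_L/(q-1)]$, where $x_L$ is $x_i$ or $x_iy_j$.

A map $L^*\to L$ preserving the flags must vanish exactly at the marked points where $L$ has a negative label. With one point, $h(L)$ is thus $2d+1$ for $d\ge0$ and $-2d$ for $d<0$. The sum of $q^{-h(L)}$ over $d$ is $1/(q-1)$. With two points, $h(L)$ is $|2d+1|$ for the label $j$ and $|2d|$ for the label $-j$. The sum over $d$ and the two signs is $(q+1)/(q-1)$. ∎

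**Theorem 3.4.** *For all $C$, $D$ and $\lambda$,*
$$A_\lambda(C,D)=\prod_{s\in\lambda}q^{(g-1)(4l+3)}\zeta_C(q^{-a-2l-2})\;\prod_{p\in D}\tilde H_\lambda[(1+q)X_p;\,q^{-1},q^2].$$

*Proof.* **Step 1: factorization.** Let $F$ be the function field of $C$, and let $\theta_0$ be a constant operator of shape $\lambda$. Symplectic bundles are Zariski locally trivial, and the operators of shape $\lambda$ over $F$ form one orbit. So $A_\lambda$ unfolds to an integral over $G_\lambda(F)\backslash\mathrm{Sp}_{2n}(\mathbb A)$. The group $G_\lambda$ is unimodular, since it has no characters. We normalize all Haar measures so that the integral points have volume one.

The Tamagawa numbers of symplectic groups and of split unipotent groups equal one [We]. Hence $G_\lambda(F)\backslash G_\lambda(\mathbb A)$ has volume
$$\mathrm{vol}_\lambda(C)=q^{(g-1)\dim G_\lambda}\prod_i\prod_{j=1}^{m_i}\zeta_C(q^{-2j})=q^{(g-1)\dim G_\lambda}\prod_{s:\ a=0}\zeta_C(q^{-2l-2}).$$
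Over $\mathbb F_q((x))$, let $Z_\lambda(q)\ge1$ be the measure of the set of $\sigma\in G_\lambda\backslash\mathrm{Sp}_{2n}$ for which $\sigma^{-1}\theta_0\sigma$ is integral. Let $O_\lambda[X]$ be the integral over this set of $\mathsf S_{\bar\theta}[X]$, where $\bar\theta$ is the reduction of $\sigma^{-1}\theta_0\sigma$. By Tonelli's theorem,
$$A_\lambda(C,D)=\mathrm{vol}_\lambda(C)\prod_{v\notin D}Z_\lambda(q^{\deg v})\prod_{p\in D}O_\lambda[X_p],$$
where $v$ runs over closed points.

The coefficient of $x_1\cdots x_n$ in $\mathsf S_{\bar\theta}$ is at least one. So Proposition 3.3 shows that $Z_\lambda(q)$ and $O_\lambda$ are finite. Put $\mathsf C_\lambda=O_\lambda/Z_\lambda(q)$ and $c_\lambda=A_\lambda(\mathbb P^1,\varnothing)$, which is finite and positive. Then
$$A_\lambda(C,D)=A_\lambda(C,\varnothing)\prod_{p\in D}\mathsf C_\lambda[X_p].$$
The shape of $\bar\theta$ is at most $\lambda$. Lemma 3.2 therefore gives $\mathsf C_\lambda[(1-q)X]\in V_\lambda$.

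**Step 2: the symmetric functions.** Put
$$\mathsf G_\lambda[X]=\tilde H_\lambda[(1+q)X;q^{-1},q^2],\qquad b_\lambda=\prod_{s\in\lambda}q^{-4l-3}\zeta_{\mathbb P^1}(q^{-a-2l-2}).$$
Since $(1+q)(1-q)=1-q^2$, property (M1) gives $\mathsf G_\lambda[(1-q)X]\in V_\lambda$.

Set $(q_1,q_2)=(q^{-1},q^2)$ in (M2). The reciprocal of the denominator becomes $q^{|\lambda|}b_\lambda$. Replace $X$ by $q^{-1}(1+q)X$, and replace $Y$ first by $1$ and then by $(1+q)Y$. Comparison with Proposition 3.3 gives
$$\sum_\lambda b_\lambda\mathsf G_\lambda=\sum_\lambda c_\lambda\mathsf C_\lambda,\qquad\sum_\lambda b_\lambda\,\mathsf G_\lambda\otimes\mathsf G_\lambda=\sum_\lambda c_\lambda\,\mathsf C_\lambda\otimes\mathsf C_\lambda.\tag{3.1}$$
In each degree, the tensor in the second identity is diagonal in the power sum basis, with positive coefficients. So both families are orthogonal bases for the inverse scalar product. Refine the dominance order to a total order. Both bases are adapted to the same complete flag, so $\mathsf C_\lambda=\rho_\lambda\mathsf G_\lambda$ for some scalars $\rho_\lambda$. Now (3.1) reads $b_\lambda=c_\lambda\rho_\lambda=c_\lambda\rho_\lambda^2$. Hence $\mathsf C_\lambda=\mathsf G_\lambda$ and $c_\lambda=b_\lambda$.

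**Step 3: the Euler factor.** Let $Z^0(q)=\prod_{s:\,a>0}(1-q^{-a-2l-2})^{-1}$, and let $N_d$ be the number of closed points of degree $d$ of $\mathbb P^1$ over $\mathbb F_q$. The equality $c_\lambda=b_\lambda$ says that
$$\sum_dN_d\log Z_\lambda(q^d)=\sum_dN_d\log Z^0(q^d)$$
for every odd prime power $q$. The right side is $O(q^{-2})$ and the terms on the left are nonnegative. So $\delta(q)=\log Z_\lambda(q)-\log Z^0(q)$ satisfies $B:=\sup_qq^3|\delta(q)|<\infty$. Since $N_1=q+1$ and $N_d\le q^d$ for $d\geq2$,
$$q^3|\delta(q)|\le q^2\sum_{d\ge2}q^d\,|\delta(q^d)|\le\frac{B}{q^2-1}\le\frac B8 .$$
Thus $B=0$ and $Z_\lambda=Z^0$. Substituting this in step 1 proves the theorem. ∎

**Corollary 3.5.** *The mass of $\mathfrak H_n$ is finite, and*
$$\Phi\big(q^{-\kappa n^2}|\mathfrak H_n|\big)=(1+t^{-2})^{kn}\,\Omega_n(-t,t^{-2}).$$

*Proof.* Riemann–Roch gives $\chi(\mathfrak m\otimes K(D))=\kappa n^2-n(g-1)$. The dual of $H^1(\mathfrak m\otimes K(D))$ is the space of strongly parabolic self-adjoint endomorphisms. Since $D\ne\varnothing$ and the flags are complete, these are exactly the nilpotent self-adjoint endomorphisms which preserve the flags. They are counted by the coefficient of $x_1\cdots x_n$ in each alphabet in Theorem 3.4. Therefore
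$$q^{-\kappa n^2}|\mathfrak H_n|=(1+q)^{kn}\sum_{|\lambda|=n}F_\lambda(q^{-1},q^2)^k\prod_{s\in\lambda}q^{(g-1)(4l+2)}\zeta_C(q^{-a-2l-2}).$$
Under $\Phi$, the factor of a box becomes
$$t^{-(g-1)(8l+4)}\,\frac{(1+t^{2a+4l+3})^{2g}}{(1-t^{2a+4l+2})(1-t^{2a+4l+4})}.$$
This is the factor of the same box in $\Omega_n(-t,t^{-2})$. ∎

## 3.3 Proof of Theorem A

We stratify $\mathfrak H_n$ by Harder–Narasimhan type. The graded pieces are semistable Higgs bundles $E_i$ of distinct positive slopes, their duals, and a semistable quaternionic Higgs bundle of some rank $2m$. Let $E_i$ have rank $r_i$ and type $(S_i,\epsilon_i,d_i)$. The blocks $S_i$ are disjoint, and the middle piece carries the remaining weights.

By Lemma 2.3 we may apply Lemma 2.4. The part of $\mathfrak m$ which raises the slope has rank $\frac12(2n^2-n-2m^2+m-\sum r_i^2)$. With (2.1) this gives
$$-\chi(\mathcal C^+)=\kappa(n^2-m^2)-\sum_i\Big(\frac{\kappa r_i^2+|\epsilon_i|}2+2d_i\Big).$$
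For a block $S$ of size $r\geq1$ put
$$\widehat U_S=\sum_{\epsilon}\ \sum_{d>-\epsilon\cdot\alpha}q^{-(\kappa r^2+|\epsilon|)/2-2d}\,|\mathfrak M_{S,\epsilon,d}| .$$
The masses are periodic in $d$ with period $r$, as one sees by tensoring with $\mathcal O(p)$. So $\widehat U_S$ is a finite sum divided by $1-q^{-2r}$, and $\Phi$ can be applied to it. By (2.2), $\Phi(\widehat U_S)=U_S(t)$.

For a block $T$ of size $m$, let $\mathfrak N_T^+$ be the semistable locus in $\mathfrak H_m$ for the weights indexed by $T$. Take commuting variables $y_{p,b}$ with square zero, and write $y^T=\prod_Ty_{p,b}$. By (G2), types with disjoint blocks automatically have distinct slopes. So the stratifications for all $T$ are expressed by the single identity
$$\sum_Tq^{-\kappa m^2}|\mathfrak H_m|\,y^T=\prod_{S\ne\varnothing}\big(1+\widehat U_Sy^S\big)\cdot\sum_Tq^{-\kappa m^2}|\mathfrak N_T^+|\,y^T .$$
The inverse of $1+\widehat U_Sy^S$ is $1-\widehat U_Sy^S$. Multiply by these inverses, take the coefficient of the full block, and apply $\Phi$. By (1.1), Proposition 2.5 and Corollary 2.7,
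$$\Phi\big(q^{-\kappa n^2}|\mathfrak N^+|\big)=t^{-2\kappa n^2}P\big(\mathcal N(\mathrm{GL}_n(\mathbb H)),t\big).$$
The theorem now follows from Corollary 3.5. ∎

# 4. Bradlow–Higgs triples and wall-crossing

The method of this chapter is that of Thaddeus [Th] and Mozgovoy–Reineke [MR] for pairs. Linear chains can also be counted by the algorithms of [GH, Do], and Lemma 4.1 is a parabolic form of a vanishing result in [AGS]. Counts of self-dual extensions appear in [Yg]. The new step is the recursion for symplectic chains.

## 4.1 Chains

A *chain* is a graded Higgs bundle $E=\bigoplus E_j$ with $\phi(E_j)\subset E_{j+1}\otimes K(D)$. The indices lie all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. Its *type* $\gamma$ records the weights and the degree of each $E_j$. We require the weights of $E$ to be given by a block with signs, as in section 2.1.

A *symplectic chain* is a chain with a quaternionic structure which pairs $W_j$ with $W_{-j}$, and whose weights are the $\pm\alpha_{p,b}$ for some block. We denote its type by $\Gamma$.

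Semistability is tested on subchains. It agrees with semistability of the underlying Higgs bundle, because the Harder–Narasimhan filtration is graded. Let $u_\gamma$ and $v_\Gamma$ be the masses of the semistable chains and symplectic chains of the given types, with $v_0=1$.

For chains we keep, in each deformation complex, the maps of degree $0$ in the first term and those of degree $1$ in the second. Lemma 2.4 holds with the same proof. We need the integers
$$\chi(A,B)=\sum_j\Big(\chi\big(\mathcal Hom(A_j,B_j)\big)-\chi\big(\mathcal Hom(A_j,B_{j+1})\otimes K(D)\big)\Big),$$
$$e(A,W)=-\chi(W,A)-\chi\big((S^2A)_0\big)+\chi\big((\Lambda^2A)_1\otimes K(D)\big).$$
Here $(S^2A)_j$ and $(\Lambda^2A)_j$ are the sheaves of symmetric and alternating parabolic maps $A^*\to A$ of degree $j$. Thus $e(A,W)$ is the exponent in Lemma 2.4 for an isotropic subchain $A$ with $A^\perp/A=W$. Both integers depend only on the types, and are given by Riemann–Roch.

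For real numbers $c_j$ put $\deg_cE=\deg E+\sum_j c_j\operatorname{rk}E_j$. This defines a slope $\mu_c$ and a notion of $c$-semistability.

**Lemma 4.1.** *Suppose that $c_j\ge c_{j+1}$ for all $j$. If $A$ and $B$ are $c$-semistable chains with $\mu_c(B)\ge\mu_c(A)$, then $\mathbf H^2\mathcal C(A,B)=0$.*

*Proof.* The dual space consists of the strongly parabolic maps $B_{j+1}\to A_j$ which commute with $\phi$. Define $I$ and $I'$ as in Lemma 2.3. Then $\deg I<\deg I'$ and $\operatorname{rk}I'_j=\operatorname{rk}I_{j+1}$. Hence $\mu_c(I)<\mu_c(I')$, which gives the same contradiction. ∎

Consider the Harder–Narasimhan filtration, for $\mu_c$, of the graded bundle underlying a $c$-semistable chain. Consecutive slopes differ by at most $\kappa+\max_j(c_j-c_{j+1})$, since a larger gap would produce a destabilizing subchain. So $c$-semistable chains with given ranks, weights and total degree are bounded, with explicit bounds on each $\deg E_j$.

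## 4.2 Wall-crossing for triples

Fix an index $j_0$, and consider types $\gamma$ supported in degrees $\ge j_0$. Let $\ell$ be the type of a parabolic line bundle $\Lambda$ placed in degree $j_0-1$. We give $\Lambda$ a nonzero weight different from all $\pm\alpha_{p,b}$, and a negative degree which we are free to choose.

A chain of type $\ell+\gamma$ consists of $\Lambda$, a chain $(E,\phi)$ of type $\gamma$, and a section $s$ of $\mathcal Hom(\Lambda,E_{j_0})\otimes K(D)$. It is thus a twisted Bradlow–Higgs triple, fixed by $\mathbb C^*$, with its section in the first graded piece.

Put $c_j=c$ for $j<j_0$ and $c_j=0$ otherwise. As a parameter we use $\tau=\mu_c(\ell+\gamma)$. Let $u_\ell=|\mathrm{Pic}^0C|/(q-1)$, and define $f_\gamma(\tau)$ so that the mass of the $c$-semistable chains of type $\ell+\gamma$ is $u_\ell f_\gamma(\tau)$. Then $f_0=1$. For $\gamma\ne0$ and $\tau<\mu(\gamma)$ we have $f_\gamma(\tau)=0$, since $E$ is a subchain.

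**Lemma 4.2.** *For $\gamma\ne0$ and large $\tau$, the number $f_\gamma(\tau)$ has a constant value $f_\gamma(\infty)$. This value is zero unless $\gamma$ has rank one in consecutive degrees $j_0,\dots,j_1$ and rank zero elsewhere. In that case*
$$f_\gamma(\infty)=\prod_{j=j_0}^{j_1}|S^{e_j}C|,$$
*where $e_j$ is the degree of the line bundle $\mathcal Hom(E_{j-1},E_j)\otimes K(D)$ and $E_{j_0-1}=\Lambda$. Negative symmetric powers are empty.*

*Proof.* The saturated subchain generated by $\Lambda$ consists of line bundles joined by nonzero maps (compare the $U$-filtration of [Gr]). Their degrees drop by at most $\kappa$ at each step. So for $c$ above an explicit bound this subchain is destabilizing, unless it is the whole chain. Conversely, a chain of line bundles joined by nonzero maps is semistable for large $c$. It is determined by $\Lambda$ and by the divisors of the maps. ∎

**Proposition 4.3.** *For $\gamma\ne0$ and $\tau>\deg\ell$ different from a critical value,*
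$$f_\gamma(\tau)=f_\gamma(\infty)-\sum_{\substack{\gamma=\gamma'+\gamma'',\ \gamma''\ne0\\ \mu(\gamma'')>\tau}}\Big(q^{-\chi(\ell+\gamma',\gamma'')}-q^{-\chi(\gamma'',\ell+\gamma')}\Big)\,f_{\gamma'}\big(\mu(\gamma'')\big)\,u_{\gamma''}.\tag{4.1}$$
*The sum is finite, and these identities determine all $f_\gamma$ and $u_\gamma$.*

*Proof.* The critical values are the slopes $\mu(\gamma'')$, which form a discrete set. At a critical value $\tau_0<\mu(\gamma)$, neither side jumps. Let $\tau_0\ge\mu(\gamma)$ be critical, with $\tau_0>\deg\ell$. The corresponding $c$ is positive, so Lemma 4.1 applies.

By (G2), a strictly semistable chain has exactly one Jordan–Hölder factor not containing $\Lambda$. So it has two stable factors, of types $\ell+\gamma'$ and $\gamma''$. Also by (G2), $\tau_0$ is not critical for $\gamma'$.

The chain is unstable just above $\tau_0$ exactly when the first factor is a subchain. It is unstable just below $\tau_0$ exactly when the second is. In each case the subchain is unique. By Lemmas 2.4 and 4.1, the two flip loci have masses
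$$q^{-\chi(\gamma'',\ell+\gamma')}\,u_\ell f_{\gamma'}(\tau_0)\,u_{\gamma''}\qquad\text{and}\qquad q^{-\chi(\ell+\gamma',\gamma'')}\,u_\ell f_{\gamma'}(\tau_0)\,u_{\gamma''}.$$
Adding the jumps gives (4.1). The sum is finite by Lemma 4.2 and boundedness.

For the last statement we use induction on the rank. Let $j_0$ be the lowest degree occurring in $\gamma$. Choose $\ell$ so negative that $\deg\ell<\mu(\gamma)$ and $N=-\chi(\ell,\gamma)>0$. For $\tau$ just below $\mu(\gamma)$, the left side of (4.1) vanishes. The term with $\gamma'=0$ in the sum is $(q^N-1)u_\gamma$, and all other terms involve only smaller ranks. This determines $u_\gamma$, and then (4.1) determines $f_\gamma$ for every $\ell$. ∎

## 4.3 Wall-crossing for symplectic chains

**Theorem 4.4.** *Let $\Gamma\ne0$ be a symplectic type with lowest degree $j_0$. Choose $\ell$ in degree $j_0-1$ with $\deg\ell<0$ and $N=-\chi(\ell,\Gamma)>0$. Then*
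$$(q^N-1)\,v_\Gamma=\sum_{\substack{\Gamma=\gamma+\Gamma'+\gamma^*\\ \gamma\ne0}}\Big(q^{e(\ell+\gamma,\,\Gamma')}-q^{e(\ell^*+\gamma^*,\,\Gamma')}\Big)\,f_\gamma(0)\,v_{\Gamma'}.\tag{4.2}$$
*The sum is finite. So (4.1) and (4.2) determine all $v_\Gamma$, by induction on the rank.*

*Proof.* Consider symplectic chains $\Lambda\oplus W\oplus\Lambda^*$ of type $\ell+\Gamma+\ell^*$. For $c\ge0$, put $c_j=c$ when $j<j_0$, $c_j=-c$ when $j>-j_0$, and $c_j=0$ otherwise. This sequence is non-increasing, so Lemma 4.1 applies.

There are no semistable objects at either end of the range of $c$. If $c<-\deg\ell$, the isotropic subchain $\Lambda^*$ has positive $c$-degree. For large $c$, consider the saturated subchain generated by $\Lambda$. It is isotropic, because $\omega(\phi^iv,\phi^jv)=0$ for every local section $v$. In particular it does not contain $\Lambda^*$. Its degree is bounded below as in Lemma 4.2, so its $c$-degree is positive. Hence the jumps of the semistable mass add up to zero.

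At a critical value $c$, a semistable object changes stability only if it has a nonzero isotropic subchain $A$ with $\deg_cA=0$. By (G1), $A$ contains exactly one of $\Lambda$ and $\Lambda^*$. It is $c$-stable, since any further Jordan–Hölder factor would contradict (G1). Stability implies that there is at most one such subchain containing $\Lambda$, and at most one containing $\Lambda^*$. The quotient $A^\perp/A$ is a semistable symplectic chain of some type $\Gamma'$. Conversely, every self-dual extension built from such pieces is $c$-semistable.

The object is unstable just above $c$ exactly when it has such a subchain of a type $\ell+\gamma$. It is unstable just below $c$ exactly when it has one of a type $\ell^*+\gamma^*$. The condition $\deg_cA=0$ means $\tau=0$, which by (G1) is not critical for $\gamma$. By Lemmas 2.4 and 4.1, the two flip loci have masses
$$q^{e(\ell+\gamma,\Gamma')}\,u_\ell f_\gamma(0)\,v_{\Gamma'}\qquad\text{and}\qquad q^{e(\ell^*+\gamma^*,\Gamma')}\,u_\ell f_\gamma(0)\,v_{\Gamma'}.$$
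For $\gamma=0$ the exponents are $e(\ell,\Gamma)=0$ and $e(\ell^*,\Gamma)=N$. Adding all jumps and dividing by $u_\ell$ gives (4.2). The sum is finite because $c$ is bounded and the semistable objects at each critical value are bounded. ∎

## 4.4 The $\mathbb C^*$-action and the proof of Theorem B

Let $G$ be $\mathrm{Sp}(n_1,n_2)$ or $\mathrm{SO}^*(2n)$. Take two symplectic chains $W'$ and $W''$ with complementary blocks. They are to be indexed by $\mathbb Z$ in the first case and by $\frac12+\mathbb Z$ in the second. Let $\iota$ act on $W'_j$ by $(-1)^{\lfloor j\rfloor}$ and on $W''_j$ by the opposite sign. The orthogonal sum $W'\perp W''$ is then a $G$-Higgs bundle.

Let $I(G)$ be the set of pairs of types $(\Gamma',\Gamma'')$ for which the eigenbundles of $\iota$ have the invariants fixed in Definition 2.2. Let $\mathcal C^\iota_j$ be the summand of $\mathcal C^\iota$ whose first term consists of maps of degree $j$. Put
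$$m(\Gamma',\Gamma'')=-\sum_{j\ge0}\chi(\mathcal C^\iota_j).$$
This integer is again given by Riemann–Roch.

**Theorem 4.5.** *We have*
$$P(\mathcal N(G),t)=\sum_{(\Gamma',\Gamma'')\in I(G)}t^{2m(\Gamma',\Gamma'')}\,\Phi(v_{\Gamma'})\,\Phi(v_{\Gamma''}).\tag{4.3}$$

*Proof.* Let $\mathbb C^*$ scale $\phi$. At a fixed point there is an $\iota$-even section $\xi$ of $\mathfrak h$ with $[\xi,\phi]=\phi$. It is unique because $\mathbf H^0\mathcal C=0$, and is therefore equal to its semisimple part.

The operator $\sigma=\iota\,e^{\pi i\xi}$ commutes with $\phi$. It multiplies $\omega$ by $\eta$, where $\eta=1$ for $\mathrm{Sp}(n_1,n_2)$ and $\eta=-1$ for $\mathrm{SO}^*(2n)$. An eigenvalue of $\sigma$ whose square is not $\eta$ would give an isotropic summand of degree $0$, contradicting (G1). So $e^{2\pi i\xi}=\sigma^2=\eta$. The two eigenbundles of $\sigma$, graded by $\xi$, are then symplectic chains $W'$ and $W''$ as above.

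Thus, after passing to a double cover of $\mathbb C^*$, the fixed locus is the disjoint union over $I(G)$ of the products of the two stacks of semistable symplectic chains. By boundedness only finitely many of these are nonempty. Indeed, a gap in the indices of a symplectic chain would give an isotropic summand of degree $0$, so the indices are bounded as well.

By Proposition 2.6, every point has a limit when $\phi$ is scaled to zero. The Białynicki-Birula theorem for smooth separated Deligne–Mumford stacks [AHR] decomposes $\mathfrak N(G)$ into affine fibrations over the fixed components. The group acts on $\mathbf H^1\mathcal C_j^\iota$ with weight $-j$, and $\mathbf H^0$ and $\mathbf H^2$ vanish. So the fibres have dimension $\dim\mathfrak N(G)-m(\Gamma',\Gamma'')$. Now count points, and apply (1.1) and Corollary 2.7. ∎

The recursions (4.1) and (4.2) divide only by numbers $q^N-1$, so we can apply $\Phi$ to them. This replaces $q$ by $t^{-2}$ and $|S^eC|$ by $t^{-2e}P(S^eC,t)$, and proves Theorem B. ∎

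# 5. Examples and remarks on other groups

For $n=k=1$, Theorem A gives
$$(1+t^2)\,\frac{(1+t^3)^{2g}-t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)},$$
the classical polynomial for parabolic $\mathrm{SU}(2)$-bundles. On a once-punctured torus we obtain
$$P\big(\mathcal N(\mathrm{GL}_2(\mathbb H)),t\big)=1+3t^2+2t^3+6t^4+4t^5+8t^6+2t^7+5t^8+t^{10},$$
$$P\big(\mathcal N(\mathrm{Sp}(1,1)),t\big)=(1+t^2)^2+t^2(1+t)^2(1+t^2).$$

Both proofs use the quaternionic structure in an essential way. For $\mathrm{GL}_n(\mathbb R)$ the stabilizers in section 3.1 contain orthogonal groups, so a shape no longer determines a single rational orbit. Moreover a section need not generate an isotropic subobject, so the proof of Theorem 4.4 fails as well.

The puncture and the genericity of the weights are needed for Proposition 2.5, and we make no claim about closed surfaces. Finally, we have counted only the triples whose section lies in the first piece of a chain. This does not determine the motives of the full moduli spaces of Bradlow–Higgs triples in higher rank, which were asked for in [Gr].

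# Bibliography

[AGS] L. Álvarez-Cónsul, O. García-Prada, A. Schmitt, *On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces*, IMRP (2006).

[AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).

[BGG] S. Bradlow, O. García-Prada, P. Gothen, *Higgs bundles for the non-compact dual of the special orthogonal group*, Geom. Dedicata 175 (2015).

[BGM] O. Biquard, O. García-Prada, I. Mundet i Riera, *Parabolic Higgs bundles and representations of the fundamental group of a punctured surface into a real group*, Adv. Math. 372 (2020).

[BKS] E. Bannai, N. Kawanaka, S.-Y. Song, *The character table of the Hecke algebra $\mathcal H(\mathrm{GL}_{2n}(\mathbb F_q),\mathrm{Sp}_{2n}(\mathbb F_q))$*, J. Algebra 129 (1990).

[Do] V. C. Do, *On the motives of moduli of parabolic chains and parabolic Higgs bundles*, arXiv:1405.3763.

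[GH] O. García-Prada, J. Heinloth, *The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)*, Duke Math. J. 162 (2013).

[GO1] O. García-Prada, A. Oliveira, *Higgs bundles for the non-compact dual of the unitary group*, Illinois J. Math. 55 (2011).

[GO2] O. García-Prada, A. Oliveira, *Connectedness of the moduli of $\mathrm{Sp}(2p,2q)$-Higgs bundles*, Q. J. Math. 65 (2014).

[Go] P. Gothen, *Topology of $\mathrm U(2,1)$ representation spaces*, arXiv:math/0012074.

[Gr] R. Grandi, *Motivic invariants of moduli spaces of rank 2 Bradlow–Higgs triples*, PhD thesis, EPFL (2016).

[Hi] N. Hitchin, *Lie groups and Teichmüller space*, Topology 31 (1992).

[HLR] T. Hausel, E. Letellier, F. Rodriguez-Villegas, *Arithmetic harmonic analysis on character and quiver varieties*, Duke Math. J. 160 (2011).

[HS] N. Hitchin, L. Schaposnik, *Nonabelianization of Higgs bundles*, J. Differential Geom. 97 (2014).

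[Lo] M. Logares, *Betti numbers of parabolic $\mathrm U(2,1)$-Higgs bundles moduli spaces*, arXiv:math/0601342.

[Me] A. Mellit, *Poincaré polynomials of character varieties, Macdonald polynomials and affine Springer fibers*, Ann. of Math. 192 (2020).

[MR] S. Mozgovoy, M. Reineke, *Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing*, J. Éc. polytech. Math. 1 (2014).

[MS] S. Mozgovoy, O. Schiffmann, *Counting Higgs bundles and type A quiver bundles*, Compos. Math. 156 (2020).

[Sc] O. Schiffmann, *Indecomposable vector bundles and stable Higgs bundles over smooth projective curves*, Ann. of Math. 183 (2016).

[Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).

[Th] M. Thaddeus, *Stable pairs, linear systems and the Verlinde formula*, Invent. Math. 117 (1994).

[We] A. Weil, *Adeles and algebraic groups*, Birkhäuser (1982).

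[Yg] M. Young, *The Hall module of an exact category with duality*, J. Algebra 446 (2016).

[Yo] K. Yokogawa, *Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves*, J. Math. Kyoto Univ. 33 (1993); *Infinitesimal deformation of parabolic Higgs sheaves*, Internat. J. Math. 6 (1995).
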